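\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\var{\varepsilon}

\begin{document}

\title[Essential barrier height and coupling times]{Essential barrier height and coupling times:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J60; Secondary 37H10, 60H10}
\keywords{Potential landscape, coupling time, overdamped Langevin dynamics, essential barrier height, spectral gap.}

\begin{abstract}
Li, Tao and Wang showed, under three assumptions on the coupling, that the coupling time of two overdamped Langevin diffusions in a multi-well potential has a tail exponent of order $e^{-2H_U/\var^2}$. Here $\var$ is the noise magnitude and $H_U$ is the essential barrier height. This paper gives a short, self-contained proof that uses only one of the three assumptions, the one about two processes in the same basin. For both the upper and the lower bound, the two processes are estimated separately and the estimates are combined by a union bound. No sharp asymptotics of eigenvalues, eigenfunctions or hitting times are needed, and the resulting bounds hold at all times. The companion theorem for strongly convex potentials is derived from a single supermartingale.
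\end{abstract}
\maketitle

\section{Introduction}

The wells of a potential function trap a weakly perturbed gradient flow for long times, and these times carry information about the landscape. Li, Tao and Wang \cite{LTW} proposed to extract this information from the time that two coupled trajectories need to meet. The purpose of this paper is to give a simpler proof of their theorems.

Let $U$ be a function on $D\subseteq\R^k$ with finitely many local minima $x_1,\dots,x_L$. Write $\varphi^t$ for the flow of $-\nabla U$ and $B_i$ for the basin of attraction of $x_i$. The basins are assumed to cover $D$ up to a Lebesgue null set. The standing assumption of \cite{LTW} is the following, where $x\to\partial D$ includes $|x|\to\infty$.

\medskip
\noindent{\bf (U1)} $D$ is open and convex, $U\in C^3(D)$, and $U(x)\to\infty$ as $x\to\partial D$. For unbounded $D$, both $|\nabla U|$ and $|\nabla U|-2\Delta U$ also tend to infinity as $x\to\partial D$.
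\medskip

The overdamped Langevin dynamics is
\begin{equation}\label{SDE}
dZ_t=-\nabla U(Z_t)\,dt+\var\,dW_t ,
\end{equation}
where $W$ is a Brownian motion in $\R^k$. As in \cite{LTW}, its solutions are taken to exist for all time. A \emph{coupling} is a family of laws $\P_{x,y}$ of a process $(X_t,Y_t)$ such that $X$ and $Y$ are distributed as the solutions started at $x$ and $y$, and coincide after the \emph{coupling time}
\[
\tau_c=\inf\{t\ge0:X_t=Y_t\}.
\]
We write $\P$ for the law of the coupling with initial distribution $\mu$.

The first result concerns a potential that is strongly convex with constant $m_0>0$, that is,
\[
\langle\nabla U(x)-\nabla U(y),x-y\rangle\ge m_0|x-y|^2,\qquad x,y\in D.
\]
The $h$-reflection-maximal coupling of \cite{LW,LTW} that appears in it is recalled in Section \ref{sec:couplings}.

\begin{theorem}[{\cite[Theorem 1.1]{LTW}}]\label{thm:single}
Let $U$ satisfy {\bf (U1)} and be strongly convex with constant $m_0$. For each $\delta>0$ there is $h_0>0$ such that, for all $h\in(0,h_0)$ and $\var>0$, the $h$-reflection-maximal coupling with $\E|X_0-Y_0|<\infty$ satisfies
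\[
\limsup_{t\to\infty}\frac1t\log\P[\tau_c>t]\le-m_0+\delta .
\]
\end{theorem}

Now let $L\ge2$. The communication height $\Phi(A,A')$ is the infimum, over continuous paths in $D$ from $A$ to $A'$, of the maximum of $U$ along the path. With $x_1$ a global minimum, the \emph{essential barrier height} is
\[
H_U=\max_{2\le i\le L}\{\Phi(x_i,x_1)-U(x_i)\}.
\]
The double-well and multi-well potentials of \cite{LTW} satisfy {\bf (U1)} and, respectively, the following conditions.

\medskip
\noindent{\bf (U2)} $L=2$, both minima are non-degenerate, and $\Phi(x_1,x_2)$ is attained at a unique saddle, which is non-degenerate. The case $U(x_1)=U(x_2)$ is allowed.

\medskip
\noindent{\bf (U3)} The minima are non-degenerate and have distinct values. With $\cM_i=\{x_1,\dots,x_i\}$, they can be labeled so that
\begin{equation}\label{order}
\Phi(x_i,\cM_{i-1})-U(x_i)<\Phi(x_\ell,\cM_i\setminus\{x_\ell\})-U(x_\ell),\qquad 1\le\ell<i\le L .
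\end{equation}
For $i\ge2$, the height $\Phi(x_i,\cM_{i-1})$ is attained at a unique saddle, which is non-degenerate.
\medskip

In this setting the coupling may be any strong Markov one; the Markov property is also used throughout \cite[Section 4]{LTW}. Our only further assumption concerns pairs that start in
\[
S=\bigcup\nolimits_{1\le i\le L}\overline{B_i}\times\overline{B_i},
\]
with closures taken in $D$.

\medskip
\noindent{\bf (H)} There is $p>0$ such that $\P_{x,y}[\tau_c\le1/\var]\ge p$ for all $(x,y)\in S$ and all small $\var$.
\medskip

The law $\mu$ is \emph{fully supported} if it charges every neighborhood of every point $(x_i,x_j)$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\var$ and $t$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Put
\[
T=e^{2H_U/\var^2},\qquad N_i=\{x:|x-x_i|<\sqrt\var\}.
\]
The main theorem is the following.

\begin{theorem}\label{thm:main}
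Let $U$ satisfy {\bf (U1)} and either {\bf (U2)} or {\bf (U3)}, and let a strong Markov coupling satisfy {\bf (H)}. There are constants $c=c(U,p)>0$ and $C=C(U)$ such that, for all small $\var$, every initial law $\mu$ and every $t\ge0$,
\begin{equation}\label{main}
\tfrac12\,\mu(N_1\times N_2)\,e^{-Ct/T}\le\P[\tau_c>t]\le2e^{-ct/T}.
\end{equation}
In particular, if $\mu$ is fully supported, then
\[
-\limsup_{t\to\infty}\frac1t\log\P[\tau_c>t]\simeq e^{-2H_U/\var^2}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorems 1.2 and 1.3 of \cite{LTW}. Their conclusion is the last display with an extra factor $C_\var$ that has a positive limit, and this factor is absorbed by $\simeq$. (A minus sign is missing in the statement of their Theorem 1.3.) They impose conditions {\bf (H1)}--{\bf (H2)} for two wells and {\bf (H1)}--{\bf (H3)} in general. Section \ref{sec:H} shows that {\bf (H2)} alone implies {\bf (H)}. Thus {\bf (H1)} and {\bf (H3)}, which describe the joint motion across different basins and are checked numerically in \cite{LTW}, are not needed.
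\end{remark}

The proof in \cite{LTW} starts from the sharp eigenvalue and eigenfunction estimates of \cite{BEGK,BGK}. It then follows the pair through a sequence of stopping times and sums the pieces with generating functions. We look at the pair at deterministic times instead. Two events of probability at least $3/4$ occur together with probability at least $1/2$, however they depend on each other. After a large multiple of $T$, each process is in the deepest basin with probability at least $3/4$, and this gives the upper bound. After a small multiple of $T$, a process started near $x_1$ or $x_2$ is near the same minimum with probability at least $3/4$, and this gives the lower bound. (Two wells of equal depth need one more observation.) These statements about a single diffusion are proved directly. Their proofs are short because {\bf (H)} itself supplies all the analysis inside the basins.

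Several ingredients are known. The quantity $H_U$ is the exponent of the spectral gap found by Holley, Kusuoka and Stroock \cite{HKS} with a path argument, and the prefactor of the gap is computed in \cite{BGK,MS}. We split the variance into local variances and differences of means as in \cite{JSTV,MS}, and our test function is a crude form of the one in \cite{BEGK}. For the general relation between coupling rates and spectral gaps, see \cite{BK}. Proposition \ref{prop:mix} is an analogue of the mixing bounds for finite chains in terms of the number of states and the relaxation time \cite{Jer}; precise mixing asymptotics for metastable diffusions are in \cite{Lee}. The function used for Theorem \ref{thm:single}, concave with a jump at zero, is of the kind used by Eberle and Majka \cite{EM}.

Section 2 collects elementary facts on the two basic couplings, the landscape and the Gibbs measure. Theorem \ref{thm:single} is proved in Section 3 and Theorem \ref{thm:main} in Section 4. The proof of Theorem \ref{thm:main} does not depend on Sections 2.1 and 3.

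\section{Preliminary}

We write $P_t$ for the transition kernel of \eqref{SDE}, and $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$ for the total variation distance. The ball of radius $r$ about $x$ is $B(x,r)$, and $A^\var$ is the $\var$-neighborhood of a set $A$.

\subsection{Reflection and maximal couplings}\label{sec:couplings}
In the reflection coupling \cite{LR}, $X$ is driven by $dW_t$ and $Y$ by $(I-2e_te_t^\top)dW_t$, where $e_t=(X_t-Y_t)/|X_t-Y_t|$. A \emph{maximal step} from $(x,y)$ draws the positions at time $h$ with marginals $P_h(x,\cdot)$ and $P_h(y,\cdot)$, and makes them equal with probability $\min\{0.8,\,1-\|P_h(x,\cdot)-P_h(y,\cdot)\|\}$.

Put $R_t=|X_t-Y_t|/(2\var)$. The $h$-reflection-maximal coupling proceeds in stages of length $h$. A stage is a maximal step if it begins with $0<R\le\sqrt h$, and uses reflection if it begins with $R>\sqrt h$. In the continuously monitored version, a reflection stage ends early when $R$ reaches $\sqrt h$. Our proof covers both versions. Part (ii) of the next lemma is a variant of \cite[Lemma 2.3]{LTW}.

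\begin{lemma}\label{lem:step}
Let $U$ be strongly convex with constant $m_0$.
\begin{itemize}
\item[(i)] Under reflection, $dR_t=b_t\,dt+dw_t$ before $\tau_c$, where $b_t\le-m_0R_t$ and $w$ is a standard one-dimensional Brownian motion.
\item[(ii)] A maximal step with $0<R_0\le\sqrt h$ satisfies $\P[R_h>0]\le0.7$ and $\E R_h\le(1+\sqrt k)\sqrt h$.
\end{itemize}
\end{lemma}

\begin{proof}
The noise in $X-Y$ is $2\var e_t\langle e_t,dW_t\rangle$. It is parallel to $X-Y$, so It\^o's formula for $|X-Y|$ has no second-order term, and (i) follows from strong convexity.

By (i), reflection from the same starting points fails to couple by time $h$ with probability at most
\[
\P\big[\min\nolimits_{[0,h]}w>-\sqrt h\big]=\P[|w_1|<1]<0.7 .
\]
This bounds $\|P_h(x,\cdot)-P_h(y,\cdot)\|$ and gives the first claim of (ii). Convexity gives $|\varphi^h(x)-\varphi^h(y)|\le|x-y|$ and, with It\^o's formula, $\E|X_h-\varphi^h(x)|^2\le k\var^2h$. The same bound holds for $Y$, and the triangle inequality gives the second claim.
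\end{proof}

\subsection{The essential barrier height and its saddle}
In the rest of this section $U$ satisfies {\bf (U1)} and either {\bf (U2)} or {\bf (U3)}. Put $\Phi_*=\Phi(x_1,x_2)$. The following fact is \cite[Proposition 2.4 and Remark 2.5]{LTW}. We include a condensed proof.

\begin{lemma}\label{lem:depth}
$H_U=\Phi_*-U(x_2)$, and $\Phi(x_j,x_1)-U(x_j)<H_U$ for all $j\ge3$.
\end{lemma}

\begin{proof}
Let $H_j=\Phi(x_j,x_1)-U(x_j)$. Given $j\ge3$, choose $\ell<j$ with $\Phi(x_j,x_\ell)=\Phi(x_j,\cM_{j-1})$. Applied to the pairs $2<j$ and $\ell<j$, inequality \eqref{order} gives $\Phi(x_j,x_\ell)-U(x_j)<H_2$ and $U(x_\ell)<U(x_j)$. By induction $H_\ell\le H_2$. Going from $x_j$ to $x_1$ through $x_\ell$, we get
\[
H_j\le\max\{\Phi(x_j,x_\ell)-U(x_j),\ H_\ell+U(x_\ell)-U(x_j)\}<H_2 .\qedhere
\]
\end{proof}

Only the saddle $z$ between $x_1$ and $x_2$ will be used. Let $\Omega_i$ be the component of $\{U<\Phi_*\}$ containing $x_i$, for $i=1,2$. That $\Phi_*$ is attained at the unique non-degenerate saddle $z$ has its usual meaning: $z$ is a non-degenerate critical point of index one on the level $\Phi_*$, it joins the two valleys, and it is the only passage between them. In symbols,
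\begin{equation}\label{saddle}
z\in\overline{\Omega_1}\cap\overline{\Omega_2},\qquad \{U\le\Phi_*\}=K_1\cup K_2,\qquad K_1\cap K_2=\{z\},
\end{equation}
for some compact sets $K_i\ni x_i$. Other critical points on this level are allowed. For a Morse function, \eqref{saddle} says that $\{z\}$ is the only gate between $x_1$ and $x_2$ in the sense of \cite{BEGK}.

The next lemma provides a path from $x_2$ to $x_1$ that is highest at $z$, and a wall between them that is lowest at $z$.

\begin{lemma}\label{lem:geo}
There are a piecewise regular $C^1$ curve $\Gamma\subset D$ from $x_2$ to $x_1$, and an open set $G\ni x_2$ with compact closure in $D\setminus\{x_1\}$, such that
\begin{equation}\label{gauss}
\int_{\Gamma^\var}e^{2(U-\Phi_*)/\var^2}dx\lesssim\var^k,\qquad
\int_{(\partial G)^\var}e^{-2(U-\Phi_*)/\var^2}dx\lesssim\var^k .
\end{equation}
Moreover, $x_2$ is the only minimizer of $U$ on $\overline G$.
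\end{lemma}

\begin{proof}
By the Morse lemma there are $C^1$ coordinates $(u,v)\in\R\times\R^{k-1}$ centered at $z$ in which $U=\Phi_*-u^2+|v|^2$. Let $O$ be a small open coordinate ball about $z$. The set $\{U\le\Phi_*\}\cap\overline O\setminus\{z\}$ consists of two connected cones, with $u>0$ and $u<0$. By \eqref{saddle} and $\Omega_i\subset K_i$, one cone lies in $K_2$ and meets $\Omega_2$, and the other lies in $K_1$ and meets $\Omega_1$. Say the first is the one with $u>0$.

Let $\Gamma$ be a short segment of the $u$-axis through $z$, continued to $x_1$ and $x_2$ by polygonal lines in $\Omega_1$ and $\Omega_2$. Let $G$ be the union of $O\cap\{u>0\}$ and an open neighborhood of $K_2\setminus O$ with compact closure in $D\setminus K_1$. Then $K_2\setminus\{z\}\subset G$ and $\overline G\cap K_1=\{z\}$. Hence $U>\Phi_*$ on $\partial G\setminus\{z\}$, and near $z$ we have $\partial G=\{u=0\}$. By compactness there is $a>0$ such that
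\[
U(y)\le\Phi_*-a|y-z|^2\ \text{ on }\Gamma,\qquad U(y)\ge\Phi_*+a|y-z|^2\ \text{ on }\partial G .
\]
Let $y\in\Gamma\cup\partial G$ and $|x-y|\le\var$. Since $\nabla U(z)=0$,
\[
|U(x)-U(y)|\le C\var(|y-z|+\var)\le\tfrac a2|y-z|^2+C'\var^2 .
\]
Also $|y-z|^2\ge\frac12|x-z|^2-\var^2$. So both integrands in \eqref{gauss} are $\lesssim e^{-a|x-z|^2/(2\var^2)}$, which proves \eqref{gauss}.

A minimizer of $U$ on $\overline G$ has value at most $U(x_2)<\Phi_*$. It therefore lies in $G$ and is some $x_j$ with $j\ge2$. Every path from $x_j$ to $x_1$ crosses $\partial G$, so $\Phi(x_j,x_1)-U(x_j)\ge\Phi_*-U(x_2)=H_U$. Lemma \ref{lem:depth} gives $j=2$.
\end{proof}

\subsection{The Gibbs measure}
The function $e^{-U}$ is integrable. This is clear if $D$ is bounded. Otherwise $|\nabla U|\ge1$ outside a compact set. The flow line from $x$ reaches that set within arclength $U(x)-\min U$, so $U(x)\ge|x|-C$. For small $\var$ we can thus define the probability measure $\pi(dx)=\cZ^{-1}e^{-2U(x)/\var^2}dx$.

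On $B_i$, the difference $U-U(x_i)$ is comparable to $|x-x_i|^2$ near $x_i$. Elsewhere on $B_i$ it is bounded below by a positive constant, because $U$ decreases along the flow. The same holds on $G$ with $i=2$, by Lemma \ref{lem:geo}. Laplace's method gives, as $\var\to0$,
\begin{equation}\label{laplace}
\pi(B_i)\simeq\cZ^{-1}\var^ke^{-2U(x_i)/\var^2},\qquad \pi(B_i\setminus N_i)=o(\pi(N_i)),\qquad \pi(G\setminus N_2)=o(\pi(N_2)).
\end{equation}

The semigroup $P_t$ is symmetric on $L^2(\pi)$. Its Dirichlet form is the closure of
\[
\cE(f)=\frac{\var^2}2\int|\nabla f|^2d\pi,\qquad f\in C_c^\infty(D);
\]
see \cite{FOT,BGL}. We use two standard consequences of the spectral theorem. First, for Lipschitz $f$ with compact support and the stationary solution $Z$,
\begin{equation}\label{increment}
\E_\pi\big[(f(Z_t)-f(Z_0))^2\big]=2\langle f,f-P_tf\rangle_{L^2(\pi)}\le2t\,\cE(f).
\end{equation}
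Second, if the spectral gap $\lambda$ is the largest constant with $\lambda\operatorname{Var}_\pi(f)\le\cE(f)$ for all $f\in C_c^\infty(D)$, then
\begin{equation}\label{decay}
\operatorname{Var}_\pi(P_tf)\le e^{-2\lambda t}\operatorname{Var}_\pi(f),\qquad f\in L^2(\pi).
\end{equation}

\section{Single-well potential and proof of Theorem \ref{thm:single}}

We may assume $\beta:=m_0-\delta>0$. Fix $\theta\in(\beta/m_0,1)$ and set
\[
a=\beta^{-1}\min\{\theta m_0-\beta,\ \theta(1-\theta)/2\},\qquad V(r)=(a+r^\theta)\mathbf 1_{\{r>0\}} .
\]
We check that $e^{\beta t}V(R_t)$ does not increase in mean over a stage of either type.

For $r>0$, one of $r^\theta$ and $r^{\theta-2}$ is at least $1$, so
\[
\tfrac12V''-m_0rV'+\beta V=\beta a-(\theta m_0-\beta)r^\theta-\tfrac12\theta(1-\theta)r^{\theta-2}\le0 .
\]
Also $V'>0$, and $V(R_t)$ jumps down to $0$ at $\tau_c$. By Lemma \ref{lem:step}(i), It\^o's formula and Fatou's lemma, $e^{\beta t}V(R_t)$ is a supermartingale under reflection.

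For a maximal step, Lemma \ref{lem:step}(ii) and Jensen's inequality give
\[
\E V(R_h)\le0.7a+\big((1+\sqrt k)\sqrt h\big)^\theta\le e^{-\beta h}a\le e^{-\beta h}V(R_0),
\]
provided $h$ is smaller than some $h_0$ that depends only on $m_0$, $\delta$ and $k$.

Let $0=\sigma_0<\sigma_1<\cdots$ be the starting times of the stages. Then $e^{\beta\sigma_n}V(R_{\sigma_n})$ is a nonnegative supermartingale. Each stage lasts at most $h$, and of two consecutive stages at least one lasts exactly $h$. So for $t\ge h$, the first $\sigma_n\ge t-h$ exists and is at most $t$. Stopping there yields
\[
a\,e^{\beta(t-h)}\,\P[\tau_c>t]\le\E V(R_0)\le a+1+\E R_0<\infty .
\]
This proves Theorem \ref{thm:single}. The approximation of passage times assumed in \cite[Remark 3.2]{LTW} has not been used. \qed

\section{Multi-well potentials and proof of Theorem \ref{thm:main}}

Throughout this section $\var$ is small and $s=1/\var$. Note that $s=o(T)$.

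\subsection{The assumption on the coupling}\label{sec:H}
In \cite{LTW}, $\tau_\var$ denotes the minimum of $\tau_c$ and a time at which the two processes are separated into different basins. Their assumption {\bf (H2)} states that, for a pair started in $S$,
\[
\P[X_{\tau_\var}\ne Y_{\tau_\var}]<\gamma_1<1,\qquad \P[\tau_\var>t]\le C_0e^{-r_0(\var)t},
\]
with $r_0(\var)$ of order $1/|\log\var|$. The constants $\gamma_1$ and $C_0$ depend neither on $\var$ nor on the starting point; this is how the assumption is applied in \cite[Lemma 4.5, Proposition 4.7 and Theorem 4.8]{LTW}. It follows that
\[
\P_{x,y}[\tau_c\le s]\ge1-\gamma_1-C_0e^{-r_0(\var)/\var},\qquad (x,y)\in S .
\]
So {\bf (H2)} implies {\bf (H)} with $p=(1-\gamma_1)/2$. From now on we assume only {\bf (H)}.

\subsection{Estimation of the spectral gap}

\begin{prop}\label{prop:gap}
$\lambda\gtrsim1/T$.
\end{prop}

\begin{proof}
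Let $f\in C_c^\infty(D)$, and let $\bar f(y)$ be the Lebesgue mean of $f$ over $B(y,\var)$.

\emph{Inside a basin.} Put $g(x)=\E_x[(f(Z_s)-f(x))^2]$. For $x,y\in B_i$ we have $X_s=Y_s$ with $\P_{x,y}$-probability at least $p$. Hence
\[
p\,(f(x)-f(y))^2\le2g(x)+2g(y).
\]
Average this over $y\in B(x_i,\var)$, and integrate over $x\in B_i$ with respect to $\pi$. By \eqref{laplace}, the uniform law on $B(x_i,\var)$ is $\lesssim\pi/\pi(B_i)$. With \eqref{increment} we obtain
\begin{equation}\label{local}
\int_{B_i}(f-\bar f(x_i))^2d\pi\lesssim\int g\,d\pi\le2s\,\cE(f).
\end{equation}

\emph{Between basins.} Let $\Gamma_2=\Gamma$. For $i\ge3$, Lemma \ref{lem:depth} provides a polygonal line $\Gamma_i$ from $x_i$ to $x_1$ on which $U<U(x_i)+H_U$. Then
\[
I_i:=\int_{\Gamma_i^\var}e^{2(U-U(x_i))/\var^2}dx\lesssim\var^kT,\qquad i\ge2 .
\]
For $i=2$ this is \eqref{gauss}, and for $i\ge3$ the integrand is exponentially smaller than $T$. Now $|\nabla\bar f(y)|\lesssim\var^{-k}\int_{B(y,\var)}|\nabla f|\,dx$, and the part of $\Gamma_i$ in any ball of radius $\var$ has length $O(\var)$. Integration along $\Gamma_i$ gives
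\[
|\bar f(x_i)-\bar f(x_1)|\lesssim\var^{1-k}\int_{\Gamma_i^\var}|\nabla f|\,dx .
\]
By the Cauchy--Schwarz inequality and \eqref{laplace},
\begin{equation}\label{means}
\pi(B_i)\,(\bar f(x_i)-\bar f(x_1))^2\lesssim\pi(B_i)\,\var^{-2k}\cZ\,\cE(f)\int_{\Gamma_i^\var}e^{2U/\var^2}dx\simeq\var^{-k}I_i\,\cE(f)\lesssim T\,\cE(f).
\end{equation}
Summing \eqref{local} and \eqref{means} over $i$, we get $\operatorname{Var}_\pi(f)\le\int(f-\bar f(x_1))^2d\pi\lesssim T\,\cE(f)$.
\end{proof}

\subsection{Estimation of the mixing time}
A shallow basin has exponentially small mass, so a direct use of \eqref{decay} would bound the mixing time only by a multiple of $T/\var^2$. We avoid the loss by moving to heavier basins one at a time.

\begin{prop}\label{prop:mix}
There is a time $t_*\lesssim T$ such that $\|P_{t_*}(x,\cdot)-\pi\|\le1/8$ for all $x\in D$.
\end{prop}

\begin{proof}
Let $x\in\overline{B_j}$. Start the coupling from $X_0=x$ and $Y_0\sim\pi(\,\cdot\,|B_j)$, and let $\nu$ be the law of $X_s=Y_s$ given $\tau_c\le s$. By {\bf (H)} and the invariance of $\pi$,
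\[
p\nu\le P_s(x,\cdot),\qquad p\nu\le\pi/\pi(B_j).
\]
The second bound shows that $d\nu/d\pi$ has squared $L^2(\pi)$-norm at most $1/(p\,\pi(B_j))$. Since $\operatorname{Var}_\pi(\mathbf 1_A)\le\pi(A^c)$, the Cauchy--Schwarz inequality and \eqref{decay} give
\[
P_{s+t}(x,A)\ge p\,\nu P_t(A)\ge p\left(\pi(A)-e^{-\lambda t}\sqrt{\frac{\pi(A^c)}{p\,\pi(B_j)}}\right)
\]
for every Borel set $A$. Choose $t$ with $e^{-\lambda t}\sqrt{L/p}=1/(2L)$, and put $t_1=s+t$ and $q=p/(2L)$. Then $t_1\lesssim T$ by Proposition \ref{prop:gap}, and
\begin{equation}\label{descent}
P_{t_1}(x,A)\ge q\quad\text{whenever}\quad x\in\overline{B_j},\quad \pi(A)\ge1/L,\quad \pi(A^c)\le L\,\pi(B_j).
\end{equation}

For the rest of this proof, relabel the basins so that $\pi(B_1)\ge\dots\ge\pi(B_L)$. Let $A_0$ be any Borel set with $\pi(A_0)\ge1/2$, and put $A_i=\overline{B_1}\cup\dots\cup\overline{B_i}$, so that $A_L=D$. For $1\le j\le i\le L$ we have
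\[
\pi(A_{i-1})\ge1/L,\qquad \pi(A_{i-1}^c)\le L\,\pi(B_i)\le L\,\pi(B_j).
\]
By \eqref{descent}, $P_{t_1}(x,A_{i-1})\ge q$ for all $x\in A_i$. Hence $P_{Lt_1}(x,A_0)\ge q^L$ for all $x\in D$.

Any Borel set or its complement can serve as $A_0$. Therefore $d(t):=\sup_{x,y}\|P_t(x,\cdot)-P_t(y,\cdot)\|$ satisfies $d(Lt_1)\le1-q^L$. The function $d$ is submultiplicative and dominates $\|P_t(x,\cdot)-\pi\|$. So we can take $t_*=nLt_1$, where $n$ is a fixed integer with $(1-q^L)^n\le1/8$.
\end{proof}

\subsection{Proof of the upper bound}
We claim that, from any starting point, the pair visits $S$ by time $t_*$ with probability at least $1/4$.

Suppose first that $x_1$ is the only global minimum. By \eqref{laplace}, $\pi(B_1)\ge7/8$ for small $\var$. By Proposition \ref{prop:mix}, each of $X_{t_*}$ and $Y_{t_*}$ lies in $B_1$ with probability at least $3/4$. So both do with probability at least $1/2$.

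Otherwise $L=2$. Let $B$ be a basin with $\pi(B)\ge1/2$. The complement of $S$ is the disjoint union of the open set $(D\setminus\overline{B_1})\times(D\setminus\overline{B_2})$ and its mirror image. By continuity, a pair that avoids $S$ stays in the one in which it started. Hence one of the two processes, determined by the starting point, stays outside $B$ until the pair visits $S$. That process is in $B$ at time $t_*$ with probability at least $3/8$, which proves the claim.

By {\bf (H)} and the strong Markov property, $\P_{x,y}[\tau_c\le t_*+s]\ge p/4$ for all $x,y\in D$. Since $t_*+s\lesssim T$, iteration gives
\[
\P[\tau_c>t]\le(1-p/4)^{\lfloor t/(t_*+s)\rfloor}\le2e^{-ct/T}.
\]

\subsection{Proof of the lower bound}

\begin{prop}\label{prop:stay}
There is $\kappa=\kappa(U)>0$ such that, for small $\var$ and $i=1,2$,
\[
P_{\kappa T}(x,N_i)\ge3/4\qquad\text{for all }x\in N_i .
\]
\end{prop}

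\begin{proof}
\emph{Averaged starting point.} Let $f(x)=\min\{1,\operatorname{dist}(x,G^c)/\var\}$. Then $f=1$ on $N_2$, and $f=0$ on $G^c\supset N_1$. Also $|\nabla f|\le\var^{-1}\mathbf 1_{(\partial G)^\var}$ almost everywhere. By \eqref{gauss} and \eqref{laplace},
\[
\cE(f)\lesssim\cZ^{-1}\var^ke^{-2\Phi_*/\var^2}\simeq\pi(N_2)/T\lesssim\pi(N_1)/T .
\]
A move from $N_2$ to $G^c$, or from $N_1$ to $N_2$, changes $f$ by $1$. So \eqref{increment} gives
\begin{align*}
\P_\pi[Z_0\in N_2,\ Z_t\notin N_2]&\le2t\,\cE(f)+\pi(G\setminus N_2),\\
\P_\pi[Z_0\in N_1,\ Z_t\notin N_1]&\le2t\,\cE(f)+\pi(D\setminus(N_1\cup N_2)).
\end{align*}
By \eqref{laplace}, and because $U(x_j)>U(x_1)$ for $j\ge3$, the last terms are $o(\pi(N_2))$ and $o(\pi(N_1))$, respectively. Hence, for a small $\kappa=\kappa(U)$ and all small $\var$,
\begin{equation}\label{avg}
\int P_{\kappa T}(y,N_i)\,\pi(dy\,|N_i)\ge7/8,\qquad i=1,2 .
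\end{equation}

\emph{Arbitrary starting point.} Fix a closed ball of radius $\rho$ about $x_i$, contained in $B_i$, on which $\langle\nabla U(x),x-x_i\rangle\ge0$. Let $n=\lfloor\var^{-1/2}\rfloor$. Apply It\^o's formula to $|Z_t-x_i|^2$, stopped on leaving this ball. It shows that a solution started in $N_i$ leaves the ball by time $ns$ with probability at most
\[
\rho^{-2}(\var+k\var^2ns)=O(\sqrt\var).
\]
Now apply {\bf (H)} at the times $0,s,\dots,(n-1)s$. Since $ns\le\kappa T$, for all $x,y\in N_i$ we get
\[
\|P_{\kappa T}(x,\cdot)-P_{\kappa T}(y,\cdot)\|\le\P_{x,y}[\tau_c>ns]\le(1-p)^n+O(\sqrt\var)\le1/8 .
\]
Together with \eqref{avg}, this proves the proposition.
\end{proof}

By Proposition \ref{prop:stay} and the union bound, a pair started in $N_1\times N_2$ lies in $N_1\times N_2$ at time $\kappa T$ with probability at least $1/2$. A pair in this set has not coupled. The Markov property gives
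\[
\P[\tau_c>t]\ge2^{-\lceil t/(\kappa T)\rceil}\mu(N_1\times N_2),
\]
which implies the lower bound in \eqref{main} with $C=\kappa^{-1}\log2$. If $\mu$ is fully supported, then $\mu(N_1\times N_2)>0$, and the last assertion of Theorem \ref{thm:main} follows. \qed

\section{Conclusion and further discussions}

The order of the tail exponent does not depend on how the two processes are correlated while they occupy different basins. It is determined by $H_U$ as soon as the coupling succeeds with positive probability inside each basin. Unless there are two wells of equal depth, the proof uses the Markov property of the pair only at deterministic times. These can be rounded up to multiples of a step size $h\le1$, so the argument also applies to couplings that are Markov only on a time grid.

Assumption {\bf (H)} remains a hypothesis here, as {\bf (H2)} is in \cite{LTW}, and we have not verified it for the reflection-maximal coupling. By Proposition \ref{prop:mix} it forces the diffusion to be uniformly ergodic, which explains why Theorem \ref{thm:main} needs no moment condition on $\mu$. As in \cite{LTW}, the exponent is determined up to constant factors. Identifying the limit of its ratio to $e^{-2H_U/\var^2}$ for a particular coupling is a separate question.

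\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, \emph{Metastability in reversible diffusion processes I. Sharp asymptotics for capacities and exit times}, J. Eur. Math. Soc. \textbf{6} (2004), 399--424.

\bibitem{BGK} A. Bovier, V. Gayrard and M. Klein, \emph{Metastability in reversible diffusion processes II. Precise asymptotics for small eigenvalues}, J. Eur. Math. Soc. \textbf{7} (2005), 69--99.

\bibitem{BK} K. Burdzy and W. S. Kendall, \emph{Efficient Markovian couplings: examples and counterexamples}, Ann. Appl. Probab. \textbf{10} (2000), 362--409.

\bibitem{EM} A. Eberle and M. B. Majka, \emph{Quantitative contraction rates for Markov chains on general state spaces}, Electron. J. Probab. \textbf{24} (2019); arXiv:1808.07033.

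\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{HKS} R. Holley, S. Kusuoka and D. Stroock, \emph{Asymptotics of the spectral gap with applications to the theory of simulated annealing}, J. Funct. Anal. \textbf{83} (1989), 333--347.

\bibitem{Jer} D. Jerison, \emph{General mixing time bounds for finite Markov chains via the absolute spectral gap}, arXiv:1310.8021.

\bibitem{JSTV} M. Jerrum, J.-B. Son, P. Tetali and E. Vigoda, \emph{Elementary bounds on Poincar\'e and log-Sobolev constants for decomposable Markov chains}, Ann. Appl. Probab. \textbf{14} (2004), 1741--1765.

\bibitem{Lee} J. Lee, \emph{Mixing of metastable diffusion processes with Gibbs invariant distribution}, arXiv:2407.06383.

\bibitem{LTW} Y. Li, M. Tao and S. Wang, \emph{Essential barrier height and a probabilistic approach in characterizing potential landscape}, Stochastic Process. Appl.; arXiv:2301.01447.

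\bibitem{LW} Y. Li and S. Wang, \emph{Numerical computations of geometric ergodicity for stochastic dynamics}, Nonlinearity \textbf{33} (2020), 6935--6970.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{MS} G. Menz and A. Schlichting, \emph{Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape}, Ann. Probab. \textbf{42} (2014), 1809--1884.

\end{thebibliography}

\end{document}
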